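\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\huc}{h^{UC}_{top}}
\newcommand{\hp}{h^{P}_{top}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Entropies of saturated sets and the pointwise ergodic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hou, Tian and Zhang proved that, for a continuous map with the almost product property, the saturated set $G_K$ of a compact convex set $K$ of invariant measures has full upper capacity entropy and has packing entropy $\sup_{\mu\in K}h(\mu)$. We determine when these formulas survive the removal of the almost product property. We treat continuous maps and actions of countable amenable groups, with averages taken along a F\o lner sequence. The formulas hold for all compact connected $K$, in all systems whose ergodic measures are entropy-dense (partition by partition, if the system is not expansive), if and only if the pointwise ergodic theorem for bounded functions holds along that sequence. With the almost product property they hold along every F\o lner sequence and for every $K$, connected or not, such that $G_K\neq\emptyset$. We also answer a question of Hou, Tian and Zhang on the entropy of open sets.
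\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations and main theorems}

Let $\Gamma$ be a countably infinite amenable group or the semigroup $\N=\{0,1,\dots\}$, written multiplicatively with identity $e$. A \emph{system} $(X,\Gamma)$ is an action by continuous maps on a compact metric space $(X,d)$ of diameter at most $1$. Thus an $\N$-system is a single continuous map, not necessarily onto. We write $\cM(X)$ and $\cM(X,\Gamma)$ for the probability measures and the invariant ones, $h(\mu)$ for measure-theoretic entropy, and $h_{top}(X)=\sup_\mu h(\mu)$ for topological entropy. Fix a F\o lner sequence $\cF=(F_n)_{n\ge1}$, that is, nonempty finite sets $F_n\subset\Gamma$ with $|gF_n\triangle F_n|/|F_n|\to0$ for all $g\in\Gamma$. The \emph{classical case} is $\Gamma=\N$, $F_n=\{0,\dots,n-1\}$.

For finite $F\subset\Gamma$ put $P_F(x)=|F|^{-1}\sum_{g\in F}\delta_{gx}$. Let $M_x\subset\cM(X,\Gamma)$ be the set of limit points of $P_{F_n}(x)$. The \emph{saturated set} of a nonempty compact set $K\subset\cM(X,\Gamma)$ is
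\[
G_K=\{x\in X:M_x=K\},
\]
and $G_\mu=G_{\{\mu\}}$. The \emph{measure center} $C$ is the closure of the union of the supports of the invariant measures. Let $\Tr$ be the set of $x\in C$ that visit every open set meeting $C$ at infinitely many times $g\in\Gamma$. We say that \emph{the entropy formulas hold for $K$} if, for every open set $U$ meeting $C$,
\begin{align}
\huc(G_K\cap U\cap\Tr)&=\huc(G_K)=h_{top}(X),\label{UC}\\
\hp(G_K\cap U\cap\Tr)&=\hp(G_K)=\sup\{h(\mu):\mu\in K\}.\label{P}
\end{align}
Here $\huc$ and $\hp$ are the upper capacity entropy and the packing entropy along $\cF$ (Section \ref{s:ent}). The empty set has entropy $-\infty$, so the formulas include nonemptiness.

In the classical case, Sigmund \cite{Sig} showed that specification gives $G_K\ne\emptyset$ for connected $K$. Pfister and Sullivan \cite{PS2} computed the Bowen entropy of $G_K$ under the almost product property and uniform separation. Zhou, Chen and Cheng \cite{ZCC} computed its packing entropy under specification and expansiveness. Hou, Tian and Zhang \cite[Theorems 1.1 and 1.2]{HTZ} assumed only the almost product property. They proved \eqref{UC} for connected $K$ and \eqref{P} for convex $K$, with a slightly larger set in place of $\Tr$. For amenable groups, Dou, Zheng and Zhou \cite{DZZ} developed packing entropy, and Ren, Tian and Zhou \cite{RTZ} extended the theorem of Pfister and Sullivan. Ren, Zhang and Zhang \cite{RZZ} obtained upper capacity and packing formulas under a weak form of specification. Other ways of relaxing specification appear in \cite{GK,LTY,HTWZ}.

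In these works, points of $G_K$ are produced by gluing orbit pieces. It is natural to ask whether gluing is needed at all. The answer turns out to depend on the F\o lner sequence.

\begin{definition}\label{d:fed}
A system is \emph{finely entropy-dense} if there is $\eps_0>0$ with the following property. Let $\mu$ be invariant, let $\cP$ be a finite partition of diameter less than $\eps_0$ with $\mu$-null boundaries, and let $\eta>0$. Then $\mu$ is a limit of ergodic measures $\nu$ with $h(\nu,\cP)>h(\mu,\cP)-\eta$.
\end{definition}

For expansive systems small partitions generate, so this is just entropy density of the ergodic measures in the sense of \cite{PS1}. It does not ask for any orbit to be traced. It follows from the \emph{one-scale product property}, which is the almost product property restricted to families of orbit pieces that are all traced with the same precision (Definition \ref{d:app} and Proposition \ref{p:dense}).

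Call $\cF$ \emph{pointwise good} if the averages $A_nf=|F_n|^{-1}\sum_{g\in F_n}f\circ g$ converge almost everywhere for every probability-preserving action of $\Gamma$ and every bounded measurable $f$. Tempered sequences are pointwise good, and every F\o lner sequence has a tempered subsequence \cite{Lin}. The intervals $[n,n+\sqrt n\,]$ are not pointwise good \cite{AJ}.

\begin{theorem}\label{A}
For every F\o lner sequence $\cF$ in $\Gamma$, the following are equivalent.
\begin{itemize}
\item[(a)] $\cF$ is pointwise good.
\item[(b)] In every finely entropy-dense system, the entropy formulas hold for every nonempty compact connected $K\subset\cM(X,\Gamma)$.
\item[(c)] The same conclusion holds in every system with the one-scale product property.
\end{itemize}
If \textup{(a)} fails, then some subshift on four symbols with the one-scale product property carries an ergodic measure $\mu$ with $h(\mu)>0$ and $G_\mu=\emptyset$.
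\end{theorem}

\begin{remark}
The classical sequence is pointwise good by Birkhoff's theorem. So Theorem \ref{A} contains both main theorems of \cite{HTZ}, with no convexity and no gluing hypothesis. It applies, for instance, to the entropy-dense minimal and proximal subshifts of \cite{CKKK}. For $\Gamma=\N$, the counterexample has the approximate product property of \cite{PS1}. We do not decide whether ordinary entropy density can replace Definition \ref{d:fed} for non-expansive systems.
\end{remark}

Along a general F\o lner sequence the set $M_x$ may be disconnected, so connected sets are no longer the whole range. The full almost product property covers all sequences and the whole range.

\begin{theorem}\label{B}
Suppose that $(X,\Gamma)$ has the almost product property, and let $\cF$ be any F\o lner sequence. Then the entropy formulas hold for every compact $K$ with $G_K\neq\emptyset$. Every nonempty compact connected $K\subset\cM(X,\Gamma)$ has $G_K\ne\emptyset$.
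\end{theorem}

For groups and connected $K$, Theorem \ref{B} overlaps with \cite{RZZ}. We claim novelty in it only for disconnected $K$ and for the localization to $U\cap\Tr$. The localization cannot be obtained by moving points into $U$ as in \cite{HTZ}, since $G_K$ need not be invariant when $\Gamma$ is not abelian.

In the proof of Theorem \ref{A}, a maximal inequality takes the place of gluing. It shows that a set of orbits with controlled statistics keeps positive measure when one ergodic measure is exchanged for another. Conversely, any failure of that inequality can be written into the rules of a subshift.

\subsection{Application}

For continuous $f:X\to\mathbb R$ and $a\in\mathbb R$, let
\[
R_f(a)=\{x:A_nf(x)\to a\},\qquad K_a=\Big\{\mu\in\cM(X,\Gamma):\int f\,d\mu=a\Big\}.
\]
When $a$ is the largest integral of $f$, the set $R_f(a)$ consists of the $f$-optimal orbits.

\begin{corollary}\label{c:level}
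Suppose that $(X,\Gamma)$ has the almost product property, or that it is finely entropy-dense and $\cF$ is pointwise good. If $K_a\neq\emptyset$ and $U$ is an open set meeting $C$, then $R_f(a)$ and $R_f(a)\cap U\cap\Tr$ have upper capacity entropy $h_{top}(X)$ and packing entropy $\sup\{h(\mu):\mu\in K_a\}$.
\end{corollary}

In \cite[Remark 1.1]{HTZ} it is asked whether a transitive system of positive entropy can have an open set of zero upper capacity entropy. It can, and the example shows that the condition $U\cap C\ne\emptyset$ is needed even for mixing maps.

\begin{proposition}\label{p:question}
In the classical case, there is a mixing subshift of positive entropy with the almost product property and a nonempty open set $U$ with $\huc(U)=0$.
\end{proposition}

Section 2 collects definitions and general estimates. Section 3 reduces both formulas to a lower bound for packing entropy. That bound is proved in Section 4 for Theorem \ref{A} and in Section 5 for Theorem \ref{B}. Section 6 gives the counterexample, and Section 7 treats the applications.

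\section{Preliminary}

Put $\bar\Gamma=\Gamma$ for a group and $\bar\Gamma=\Z$ for $\Gamma=\N$. Inverses are taken in $\bar\Gamma$. The shift acts on configurations by $(gu)_h=u_{hg}$. For finite $F\subset\Gamma$ let
\[
d_F(x,y)=\max_{g\in F}d(gx,gy),\qquad \bar d_F(x,y)=\frac1{|F|}\sum_{g\in F}d(gx,gy).
\]
Choose $1$-Lipschitz functions $\varphi_j:X\to[0,1]$, $j\geq1$, with dense linear span in $C(X)$. We metrize $\cM(X)$ by
\[
\rho(\mu,\nu)^2=\sum_{j\ge1}2^{-j}\Big(\int\varphi_j\,d\mu-\int\varphi_j\,d\nu\Big)^2 .
\]
This metric comes from a Hilbert norm and is at most $1$. Moreover,
\begin{equation}\label{e:rho}
\rho(P_F(x),P_F(y))\le\bar d_F(x,y),\qquad
\rho(P_F(x),P_{F'}(x))\le\frac{|F\setminus F'|}{|F|}\quad(\emptyset\ne F'\subset F).
\end{equation}
Fix an invariant measure $\mu_*$ with support $C$. Let $U_1,U_2,\dots$ list the members of a countable base that meet $C$, each infinitely often.

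\subsection{Entropies for subsets}\label{s:ent}

Let $s_F(Z,\eps)$ be the largest cardinality of a subset of $Z$ whose points are at mutual $d_F$-distance greater than $\eps$. Define
\begin{gather*}
\huc(Z,\eps)=\limsup_{n\to\infty}\frac{\log s_{F_n}(Z,\eps)}{|F_n|},\qquad \huc(Z)=\lim_{\eps\to0}\huc(Z,\eps),\\
\hp(Z)=\lim_{\eps\to0}\ \inf\Big\{\sup_i\huc(Z_i,\eps):Z\subset\bigcup_{i=1}^\infty Z_i\Big\}.
\end{gather*}
Then $\hp\le\huc$ and $\huc(X)=h_{top}(X)$. Since separation is an open condition, $\huc(\overline Z,\eps)=\huc(Z,\eps)$.

The packing entropy of \cite{FH,HTZ,DZZ} is defined as follows. Let $P^s_{N,\eps}(Z)$ be the supremum of $\sum_ie^{-s|F_{n_i}|}$ over disjoint families of closed $d_{F_{n_i}}$-balls of radius $\eps$, centered in $Z$, with $n_i\ge N$. Put $P^s_\eps=\lim_NP^s_{N,\eps}$. Take the critical exponent $s$ of $\inf\{\sum_iP^s_\eps(Z_i):Z\subset\bigcup_iZ_i\}$, and let $\eps\to0$. As for packing dimension, the two definitions agree under the customary growth condition.

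\begin{lemma}
If $|F_n|/\log n\to\infty$, in particular in the classical case, the two definitions of packing entropy agree on nonempty sets.
\end{lemma}

\begin{proof}
Points at $d_{F_n}$-distance greater than $2\eps$ have disjoint closed $\eps$-balls. Hence $P^s_\eps(Z)<\infty$ implies $\huc(Z,2\eps)\le s$. Conversely, the centers of disjoint balls with the same index $n$ are $\eps$-separated, so
\[
P^s_{N,\eps}(Z)\le\sum_{n\ge N}s_{F_n}(Z,\eps)e^{-s|F_n|}.
\]
By the growth condition this tends to $0$ if $\huc(Z,\eps)<s$. Apply both implications to the members of countable covers.
\end{proof}

\subsection{Partitions}

Partitions of $X$ are finite and Borel, $\cP(x)$ is the atom containing $x$, and $\cP^F=\bigvee_{g\in F}g^{-1}\cP$. We use the following standard facts; see \cite{KL,Kie}, and pass to the natural extension when $\Gamma=\N$. The entropy
\[
h(\mu,\cP)=\lim_n\frac{H_\mu(\cP^{F_n})}{|F_n|}=\inf_D\frac{H_\mu(\cP^D)}{|D|}\qquad(D\subset\Gamma\text{ finite})
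\]
is affine in $\mu$. Its supremum over partitions with $\mu$-null boundaries and diameter below any given bound is $h(\mu)$. For ergodic $\nu$, the mean ergodic theorem holds along $\cF$, and $-|F_n|^{-1}\log\nu(\cP^{F_n}(x))\to h(\nu,\cP)$ in measure (Shannon--McMillan).

Let $\partial_r\cP$ be the closed set of points at distance at most $r$ from two different atoms. It decreases to the union of the boundaries as $r\downarrow0$. If $x\notin\partial_r\cP$ and $d(x,y)\le r$, then $\cP(x)=\cP(y)$.

Write $H(p)=-p\log p-(1-p)\log(1-p)$. Call $p\in(0,1/2)$ \emph{$\eta$-small} for $\cP$ if $H(p)+p\log|\cP|<\eta$. Fano's inequality then gives:
\begin{itemize}
\item[(F)] If two jointly stationary $\cP$-valued random fields differ at $e$ with probability at most $p$, then their entropies differ by less than $\eta$.
\end{itemize}

\subsection{Almost product property and tilings}

A \emph{shape} is a nonempty finite subset of $\Gamma$. For $\Gamma=\N$ we allow only the intervals $[0,n)$. A shape $D$ is \emph{$(E,\delta)$-invariant} if $|ED\triangle D|<\delta|D|$, where $E\subset\Gamma$ is finite and nonempty. A \emph{block} is a set $Dc$, where $D$ is a shape and $c\in\Gamma$. We say that $x$ \emph{$\eps$-traces $y$ on $Dc$} if $\bar d_D(cx,y)\le\eps$.

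\begin{definition}\label{d:app}
A system has the \emph{almost product property} if to each $\eps>0$ one can assign a pair $m(\eps)=(E,\delta)$ with the following property. For any finitely many disjoint blocks $D_ic_i$, where $D_i$ is $m(\eps_i)$-invariant, and any points $x_i$, some point $\eps_i$-traces $x_i$ on $D_ic_i$ for every $i$. The system has the \emph{one-scale product property} if this is required only when all $\eps_i$ are equal.
\end{definition}

By compactness, infinite families can be traced as well. In the definition used in \cite{PS2,HTZ}, consecutive orbit pieces of lengths $n_i\ge m_0(\eps_i)$ are followed within $\eps_i$, except at a number of times bounded by a fixed function that is $o(n_i)$. That property implies ours. Indeed, delete the first $m_0(1)$ points of each interval, so that all gaps have length at least $m_0(1)$. Then follow the remaining pieces with precision $\eps_i/2$, and fill the gaps with arbitrary orbit pieces and precision $1$.

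A \emph{tiling} is a partition of $\Gamma$ into blocks $Dc$, called tiles, whose shapes contain $e$ and come from a finite list. We identify it with the configuration having the symbol $D$ at the center $c$ of each tile $Dc$, and $*$ elsewhere. By Downarowicz, Huczek and Zhang \cite[Theorem 5.2]{DHZ}, there are tilings $\cT_1,\cT_2,\dots$ such that
\begin{itemize}
\item every tile of $\cT_{k+1}$ is a union of tiles of $\cT_k$;
\item the shapes of $\cT_k$ are as invariant as we prescribe;
\item each $\cT_k$ generates a subshift of zero topological entropy.
\end{itemize}
For $\Gamma=\N$, use intervals of length $2^{l_k}$, extended periodically to $\Z$ when necessary. We always arrange that the size of the smallest tile of $\cT_k$ tends to infinity.

If $E$ is the union of the shapes of a tiling, the tile containing $g$ lies in $EE^{-1}g$. Hence the tiles contained in $F_nc$ cover all but $o(|F_n|)$ of its points, uniformly in $c$. Likewise, they cover almost all of any block of sufficiently invariant shape.

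The next proof adapts the familiar construction of ergodic measures from independent blocks; compare \cite{EKW,PS1}.

\begin{proposition}\label{p:dense}
The one-scale product property implies fine entropy density.
\end{proposition}

\begin{proof}
Let $\mu$ be invariant, let $\cP$ have $\mu$-null boundaries, and let $p$ be $\eta$-small. Choose $r$ with $\mu(\partial_r\cP)<p/2$, and let $0<\eps<pr/2$. Take a tiling with $m(\eps)$-invariant shapes, and an ergodic measure on its orbit closure $\Theta$. Its product with $\mu^{\otimes\bar\Gamma}$ is an ergodic measure on $\Theta\times X^{\bar\Gamma}$.

Consider the triples $(t,(x_g),x)\in\Theta\times X^{\bar\Gamma}\times X$ such that $x$ $\eps$-traces $x_c$ on every tile $Dc$ of $t$ with $c\in\Gamma$. They form a compact invariant set, which projects onto $\Theta\times X^{\bar\Gamma}$. Lift the product measure to an ergodic measure on this set. Let $\nu$ be the law of $x$, which is ergodic.

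Put $z_{hc}=hx_c$ for each tile $Dc$ of $t$ and each $h\in D$. The field $(gx,z_g)_{g\in\Gamma}$ is stationary, and $z_e$ has law $\mu$. Averaging over $F_n$ and letting $n\to\infty$ gives $\mathbb E\,d(x,z_e)\le\eps$. Hence $\rho(\nu,\mu)\le\eps$. Also, $\cP(x)\ne\cP(z_e)$ with probability at most $\mu(\partial_r\cP)+\eps/r<p$.

Given $t$, the restrictions of $(\cP(z_g))$ to different tiles are independent, with entropies $H_\mu(\cP^D)\ge|D|h(\mu,\cP)$. So this field has entropy at least $h(\mu,\cP)$. By (F), $h(\nu,\cP)>h(\mu,\cP)-\eta$. Finally, $\eps$ can be arbitrarily small.
\end{proof}

\subsection{Saturated set}

Let $K$ be compact and connected, and let $\mu\in K$. Concatenate finite $1/j$-chains in $K$ that are $1/j$-dense and begin and end at $\mu$. This gives $\alpha_k\in K$ such that
\begin{equation}\label{e:chain}
(\alpha_k)\text{ has limit set }K,\qquad \rho(\alpha_k,\alpha_{k+1})\to0,\qquad \alpha_k=\mu\text{ infinitely often}.
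\end{equation}

The upper bound needs no hypothesis. The argument is Misiurewicz's; compare \cite{PS2,ZCC}.

\begin{proposition}\label{p:upper}
For every system and every nonempty compact $K\subset\cM(X,\Gamma)$,
\[
\hp(\{x:M_x\subset K\})\le\sup\{h(\mu):\mu\in K\}.
\]
\end{proposition}

\begin{proof}
Fix $\eps>0$ and $s>\sup_Kh$. We claim that each $\mu\in K$ has an open neighborhood $O$ such that $s_{F_n}(\{x:P_{F_n}(x)\in O\},\eps)\le e^{s|F_n|}$ for all large $n$.

If not, then along a subsequence there are $(F_n,\eps)$-separated sets of more than $e^{s|F_n|}$ points whose uniform measures $\sigma_n$ satisfy $\mu_n:=\int P_{F_n}(x)\,d\sigma_n(x)\to\mu$. Let $\cP$ have diameter less than $\eps$ and $\mu$-null boundaries, and let $D\subset\Gamma$ be finite. The sets $Dg$, $g\in F_n$, cover all but $o(|F_n|)$ points of $F_n$ exactly $|D|$ times. Shearer's inequality and concavity give
\[
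s|F_n|\le H_{\sigma_n}(\cP^{F_n})\le\frac1{|D|}\sum_{g\in F_n}H_{\sigma_n}(\cP^{Dg})+o(|F_n|)\le\frac{|F_n|}{|D|}H_{\mu_n}(\cP^D)+o(|F_n|).
\]
So $s\le H_\mu(\cP^D)/|D|$ for every $D$. This contradicts $h(\mu)<s$ and proves the claim.

Cover $K$ by finitely many such neighborhoods, with union $O'$. The sets $Z_N=\{x:P_{F_n}(x)\in O'\text{ for all }n\ge N\}$ cover $\{x:M_x\subset K\}$, and $\huc(Z_N,\eps)\le s$.
\end{proof}

\section{Upper capacity entropy formula}

Both formulas follow from the estimate
\begin{equation}\label{e:low}
\hp(G_K\cap U\cap\Tr)\ge h(\mu)\quad\text{for all $\mu\in K$ and all open $U$ meeting $C$}.
\end{equation}

\begin{proposition}\label{p:red}
Suppose that \eqref{e:low} holds for $K$ and for every singleton in $\cM(X,\Gamma)$. Then the entropy formulas hold for $K$.
\end{proposition}

\begin{proof}
Formula \eqref{P} follows from Proposition \ref{p:upper}. By \eqref{e:low}, $G_K\cap\Tr$ meets every open set that meets $C$. So $G_K\cap U\cap\Tr$ is dense in $U\cap C$. Therefore, for every invariant $\nu$,
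\[
\huc(G_K\cap U\cap\Tr)=\huc(U\cap C)\ge\hp(G_\nu\cap U\cap\Tr)\ge h(\nu).
\]
Taking the supremum over $\nu$ gives \eqref{UC}.
\end{proof}

\section{Packing entropy formula along pointwise good sequences}

\subsection{Some lemmas}

The first lemma is a form of the Banach principle for bounded functions; compare \cite{BJ}.

\begin{lemma}\label{l:max}
The sequence $\cF$ is pointwise good if and only if the following holds.
\begin{itemize}
\item[(M)] For all $\delta,\eta>0$ there is $\theta>0$ such that, in every probability-preserving action, $\nu(B)<\theta$ implies $\nu\{\sup_nA_n1_B>\delta\}\le\eta$.
\end{itemize}
If \textup{(M)} fails, there are $\delta,\eta\in(0,1)$ such that, for all $m\geq1$ and $\theta>0$, some action has a set $B$ with
\begin{equation}\label{e:bad}
\nu(B)<\theta,\qquad \nu\Big\{\sup_{n\ge m}A_n1_B>\delta\Big\}>\eta .
\end{equation}
\end{lemma}

\begin{proof}
Assume (M). Let $f$ be bounded, and let $\bar f$ be the invariant $L^2$ limit of $A_nf$. Write $f-\bar f=(f-A_kf)+(A_kf-\bar f)$. The averages of the first term tend to $0$ uniformly, by the F\o lner property. The second term is bounded by $2\|f\|_\infty$ and tends to $0$ in measure as $k\to\infty$. By (M), so does its maximal function. Hence $A_nf\to\bar f$ almost everywhere.

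If (M) fails, then \eqref{e:bad} follows after halving $\eta$, because
\[
\nu\Big\{\max_{n<m}A_n1_B>\delta\Big\}\le m\nu(B)/\delta .
\]
Choose $B_m$ as in \eqref{e:bad} with $\theta=2^{-m}$. In the product of these actions let $B=\bigcup_{m\ge m_0}B_m$. Then $\limsup_nA_n1_B\ge\delta$ on a set of measure at least $\eta$. If $A_n1_B$ converged almost everywhere, integration would give $\nu(B)\ge\delta\eta$. This is false for large $m_0$.
\end{proof}

For $V\subset X$, an open ball $O\subset\cM(X)$ and $N\geq1$, put
\[
V[O,N]=\{x\in V:P_{F_n}(x)\in O\text{ for all }n\ge N\}.
\]
This set is defined by infinitely many conditions and need not be open. The next lemma, which replaces gluing, says that its positivity is nevertheless stable.

\begin{lemma}\label{l:connect}
Suppose that $\cF$ is pointwise good and $V$ is open. Let $\nu,\nu'\in O$ be ergodic, with $\nu(V[O,N])>0$. Let $\lambda=t\nu+(1-t)\nu'$, where $0<t\le1$. Then $\lambda'(V[O,N])>0$ for every invariant $\lambda'$ sufficiently close to $\lambda$.
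\end{lemma}

\begin{proof}
Put $a=\lambda(V[O,N])>0$. Let $O$ have center $\alpha$ and radius $R$. Choose $\delta>0$ such that the concentric open ball $O'$ of radius $R-2\delta$ contains $\nu$ and $\nu'$. Let $\theta$ be given by (M) for $\delta$ and $a/2$. By the mean ergodic theorem for $\nu$ and $\nu'$, there is a finite $D\subset\Gamma$ such that the closed set
\[
B=\{x:P_D(x)\notin O'\}
\]
has $\lambda(B)<\theta$. Consider
\[
Q_n(x)=\frac1{|F_n|}\sum_{g\in F_n}P_D(gx)=\frac1{|D|}\sum_{h\in D}P_{hF_n}(x).
\]
By the F\o lner property, there is $N'>N$ with $\rho(Q_n(x),P_{F_n}(x))<\delta$ for all $x$ and all $n\ge N'$. If $\sup_nA_n1_B(x)\le\delta$, then convexity gives $\rho(Q_n(x),\alpha)\le R-\delta$ for all $n$. Hence $x\in X[O,N']$.

The set $V'=\{x\in V:P_{F_n}(x)\in O\text{ for }N\le n<N'\}$ is open, and $\lambda(V')\ge a$. Every invariant $\lambda'$ close to $\lambda$ therefore satisfies $\lambda'(V')>a/2$ and $\lambda'(B)<\theta$. By (M), $\lambda'(X[O,N'])\ge1-a/2$. So $V[O,N]=V'\cap X[O,N']$ has positive $\lambda'$-measure.
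\end{proof}

Part (2) of the following lemma is Katok's counting argument \cite{Kat}.

\begin{lemma}\label{l:scale}
Suppose that the system is finely entropy-dense with constant $\eps_0$. Let $\cP$ have diameter less than $\eps_0/2$, let $0<r<\eps_0/4$, and let $p$ be $\eta$-small. Consider the open set $\cN=\{\nu\in\cM(X):\nu(\partial_r\cP)<p\}$.
\begin{enumerate}
\item Every invariant $\lambda\in\cN$ is a limit of ergodic measures $\nu$ with $h(\nu,\cP)>h(\lambda,\cP)-3\eta$.
\item If $\nu\in\cN$ is ergodic and $\nu(Z)>0$, then $\huc(Z,r)\ge h(\nu,\cP)-\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Replace the atoms $A_i$ successively by $A_i'=\{x:d(x,A_i)<t\}\setminus\bigcup_{j<i}A_j'$. For all but countably many $t\in(0,r)$, the new partition $\cP'$ has $\lambda$-null boundaries. Its diameter is less than $\eps_0$, and it agrees with $\cP$ outside $\partial_r\cP$. By (F), $|h(\nu,\cP)-h(\nu,\cP')|<\eta$ for all invariant $\nu\in\cN$. Now apply Definition \ref{d:fed} to $\lambda$ and $\cP'$.

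(2) Let $s<h(\nu,\cP)$. Let $Z_n$ be the set of $x\in Z$ with $\nu(\cP^{F_n}(x))\le e^{-s|F_n|}$ and $P_{F_n}(x)\in\cN$. The Shannon--McMillan and mean ergodic theorems give $\nu(Z_n)\to\nu(Z)$. Take a maximal $(F_n,r)$-separated subset of $Z_n$. The closed $d_{F_n}$-balls of radius $r$ about its points cover $Z_n$, and each meets at most $|\cP|^{p|F_n|}$ atoms of $\cP^{F_n}$. Thus
\[
\nu(Z_n)\le s_{F_n}(Z,r)\,|\cP|^{p|F_n|}e^{-s|F_n|}.
\]
Since $p\log|\cP|<\eta$, the assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{A}: (a) implies (b) implies (c)}

Proposition \ref{p:dense} shows that (b) implies (c). Assume (a), let the system be finely entropy-dense, and let $K$ be compact and connected. By Proposition \ref{p:red}, it is enough to prove \eqref{e:low} for every such $K$.

Fix $U$, $\mu\in K$ and a real number $s<h(\mu)$. Choose $\eta,\cP,p,r$ as in Lemma \ref{l:scale}, with
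\[
h(\mu,\cP)>s+10\eta\qquad\text{and}\qquad\mu\in\cN .
\]
Let $Z_1,Z_2,\dots$ be closed sets, possibly empty, with $\huc(Z_i,r)\le s$. We shall find a point of $G_K\cap U\cap\Tr$ outside all of them. This proves $\hp(G_K\cap U\cap\Tr)\ge s$.

Take $(\alpha_k)$ as in \eqref{e:chain}. Let $O_k$ be the open ball about $\alpha_k$ of radius $\rho(\alpha_k,\alpha_{k+1})+1/k$. Put $Y_k=Z_i$ if $k$ is the $i$-th index with $\alpha_{k+1}=\mu$, and $Y_k=\emptyset$ for all other $k$. We construct ergodic measures $\nu_k\in O_k$, open sets $V_k$ and integers $N_1<N_2<\cdots$ such that
\begin{equation}\label{e:ind}
\nu_k(V_k[O_k,N_k])>0 .
\end{equation}
Note that ergodic measures are dense. Also $\nu(G_\nu)=1$ for every ergodic $\nu$, by (a).

For small $t>0$, an ergodic $\nu_1$ close enough to $(1-t)\alpha_1+t\mu_*$ lies in $O_1$ and has $\nu_1(U)>0$. So \eqref{e:ind} holds with $V_1=U$ and $N_1$ large.

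Suppose that \eqref{e:ind} holds for $k$. The open set $O=O_k\cap O_{k+1}$ contains $\alpha_{k+1}$. Choose the following four measures in $O$, in this order:
\begin{itemize}
\item $\lambda_0=(1-t_0)\alpha_{k+1}+t_0\mu_*$, with $t_0>0$ small;
\item an ergodic $\nu'$, so close to $\lambda_0$ that $\nu'(U_k)>0$;
\item $\lambda=t\nu_k+(1-t)\nu'$, with $t>0$ small;
\item an ergodic $\nu_{k+1}$, so close to $\lambda$ that it gives positive measure to $U_k$ and to $V_k[O_k,N_k]$.
\end{itemize}
The last choice is possible by Lemma \ref{l:connect}.

If $\alpha_{k+1}=\mu$, we also keep these four measures in $\cN$. For small $t_0$ and $t$, each convex combination lowers $h(\cdot,\cP)$ by less than $\eta$. By Lemma \ref{l:scale}(1), each ergodic approximation can be chosen to lower it by less than $3\eta$. Then $h(\nu_{k+1},\cP)>s+2\eta$, and Lemma \ref{l:scale}(2) gives $\nu_{k+1}(Y_k)=0$. If $\alpha_{k+1}\neq\mu$, then $Y_k$ is empty.

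Almost every point is generic for $\nu_{k+1}$, and hence visits $U_k$ infinitely often. So we can choose $N_{k+1}>N_k$ and $g_k\in\Gamma\setminus\{g_1,\dots,g_{k-1}\}$ such that the open set
\[
V=\{x\in V_k\setminus Y_k:\ g_kx\in U_k,\ \ P_{F_n}(x)\in O_k\text{ for }N_k\le n<N_{k+1}\}
\]
satisfies $\nu_{k+1}(V[O_{k+1},N_{k+1}])>0$. Now $V$ is a countable union of open sets whose closures lie in $V$. One of them, which we call $V_{k+1}$, satisfies \eqref{e:ind} for $k+1$.

The compact sets $\overline{V_k}\cap C$ are nonempty and decreasing. Let $x$ lie in all of them. Then $x\in U$, and $x$ lies in no $Z_i$. Since $g_kx\in U_k$ for all $k$, we have $x\in\Tr$. Finally, $P_{F_n}(x)\in O_k$ for $N_k\le n<N_{k+1}$, and the radii of the $O_k$ tend to $0$. Hence $M_x=K$. \qed

\section{Packing entropy formula along arbitrary sequences}

In this section $(X,\Gamma)$ has the almost product property. We take the shapes of $\cT_k$ to be $m(1/j)$-invariant for all $j\le k$. Subsequences of $(\cT_k)$ keep all these properties. Let $b_k$ be the size of the largest tile of $\cT_k$.

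\subsection{Some lemmas}

We first build a partition of $\Gamma$ whose tiles grow slowly compared with $\cF$. Similar decompositions are used in \cite{RTZ,Dow}. Let $F_n^{(k)}$ be the union of the tiles of $\cT_k$ contained in $F_n$, and put $W_0=\emptyset$. Given $W_{k-1}$, choose $n_k>n_{k-1}$ so large that
\[
|F_n\setminus F_n^{(k+1)}|+|W_{k-1}|+2b_{k+1}<|F_n|/k\qquad\text{for all }n\ge n_k .
\]
Any sufficiently large $n_k$ will do. Reserve a tile $\tau_k\in\cT_k$ disjoint from $W_{k-1}\cup F_{n_k}$. Let $W_k$ be a finite union of tiles of $\cT_{k+1}$ that contains $W_{k-1}$, $\tau_k$, $F_1,\dots,F_{n_k}$ and the first $k$ elements of a fixed enumeration of $\Gamma$.

Let $\cR_k$ be the set of tiles of $\cT_k$ contained in $W_k\setminus W_{k-1}$. Then $\cR=\bigcup_k\cR_k$ is a partition of $\Gamma$. Its tiles other than the $\tau_k$ are called \emph{free}.

If $n_k\le n<n_{k+1}$, then $F_n\subset W_{k+1}$. So the free tiles of $\cR_k\cup\cR_{k+1}$ contained in $F_n$ cover all but $|F_n|/k$ of its points. By \eqref{e:rho}, for every $x$,
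\begin{equation}\label{e:mix}
\rho\Big(P_{F_n}(x),\sum_\tau p_\tau P_\tau(x)\Big)\le\frac1k .
\end{equation}
Here the sum runs over those tiles, and the probability vector $(p_\tau)$ is proportional to their sizes.

\begin{lemma}\label{l:trace}
Assign a point $x_\tau$ to each free tile $\tau$, and let $U$ be an open set meeting $C$. Then some $x\in U\cap\Tr$ has the following property: for all large $k$, it $(1/k)$-traces $x_\tau$ on every free $\tau\in\cR_k$.
\end{lemma}

\begin{proof}
\emph{Step 1: a finite family as in Definition \ref{d:app} is traced by a point of $C$.} (For maps, compare \cite{WOC}.) Let $W$ be the union of the blocks, and let $A$ be the compact set of tracing points. Choose a maximal $S\subset\Gamma$ such that the sets $Ws$, $s\in S$, are disjoint. Then $\Gamma\subset W^{-1}WS$, so $\liminf_n|S\cap F_n|/|F_n|>0$. Tracing all the translated families at once gives a point $x$ with $sx\in A$ for all $s\in S$. Every measure in $M_x$ gives positive mass to $A$, so $A$ meets $C$.

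\emph{Step 2: forcing a visit.} Let $V$ be an open set meeting $C$. Put $\psi=\min\{1,d(\cdot,X\setminus V)\}$ and $a(V)=\int\psi\,d\mu_*>0$. By invariance of $\mu_*$, for each shape $D$ there is a point $w=w(V,D)$ with $\int\psi\,dP_D(w)\ge a(V)$. Since $\psi$ is $1$-Lipschitz,
\begin{equation}\label{e:visit}
\bar d_D(x,w)<a(V)\quad\Longrightarrow\quad qx\in V\text{ for some }q\in D .
\end{equation}
To the reserved tile $\tau_k=Dc$ assign $x_{\tau_k}=w(U_k,D)$. For $\tau\in\cR_k$, let $A_\tau$ be the closed set of points that $(1/k)$-trace $x_\tau$ on $\tau$. By \eqref{e:visit}, a point of $C$ that lies in all but finitely many $A_\tau$ belongs to $\Tr$. It remains to find such a point in $U$.

\emph{Step 3: starting in $U$.} Choose an open $V$ meeting $C$ with $\overline V\subset U$, and suppose that $\overline V\cap C$ contains no such point. By compactness, there are then finite families $J\subset\cR$, avoiding any prescribed finite subset of $\Gamma$, such that
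\begin{equation}\label{e:empty}
\overline V\cap C\cap\bigcap_{\tau\in J}A_\tau=\emptyset .
\end{equation}
Let $D_0$ be an $m(a(V)/2)$-invariant shape. Choose successively such a family $J_q$ for each $q\in D_0$, in such a way that $D_0$ and all the blocks $\tau q$, for $q\in D_0$ and $\tau\in J_q$, are pairwise disjoint.

By Step 1, some $x\in C$ traces $w(V,D_0)$ on $D_0$ with precision $a(V)/2$, and traces each $x_\tau$ on $\tau q$ with the precision belonging to $\tau$. The latter means that $qx\in A_\tau$ for all $q\in D_0$ and $\tau\in J_q$. By \eqref{e:visit}, $qx\in V\cap C$ for some $q\in D_0$. This contradicts \eqref{e:empty} for $J_q$.
\end{proof}

\begin{lemma}\label{l:approx}
There are $\zeta_k\to0$ such that, for every tile $Dc\in\cT_k$ and every invariant $\alpha$, some point $y$ satisfies $\rho(P_D(y),\alpha)\le\zeta_k$.
\end{lemma}

\begin{proof}
For $j\le k$, split $Dc$ into tiles $D_ic_i$ of $\cT_j$. Choose points $x_i$ independently with law $\alpha$. Each $P_{D_i}(x_i)$ has mean $\alpha$, so
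\[
\mathbb E\,\rho\Big(\sum_i\frac{|D_i|}{|D|}P_{D_i}(x_i),\alpha\Big)^2\le\sum_i\frac{|D_i|^2}{|D|^2}\le\frac{b_j}{|D|}.
\]
Fix a choice for which this bound holds. Let $x$ trace each $x_i$ on $D_ic_i$ with precision $1/j$. Then $y=cx$ satisfies $\rho(P_D(y),\alpha)\le1/j+(b_j/|D|)^{1/2}$. Let $k\to\infty$ and then $j\to\infty$.
\end{proof}

When $K$ is disconnected, we cannot travel through it in small steps. Instead we start from one point $x_0\in G_K$ and change it tile by tile, nearly preserving the statistics on each tile. The next lemma shows that there are many ways to do this. If there were few, the orbit of $x_0$ could be encoded at a rate below its entropy.

\begin{lemma}\label{l:count}
Suppose that $P_{F_n}(x_0)\to\mu$ along an infinite set $\Lambda$ of indices, and let $s<h(\mu)$. There is $\delta>0$ with the following property. For every $\zeta>0$ and all large $k$, one can attach to each tile $\tau=Dc\in\cT_k$ a nonempty finite set $E_\tau\subset X$ such that
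\begin{enumerate}
\item $\rho(P_D(y),P_\tau(x_0))\le\zeta$ for all $y\in E_\tau$;
\item $\bar d_D(y,y')>\delta$ for distinct $y,y'\in E_\tau$;
\item $\displaystyle\liminf_{n\in\Lambda}\frac1{|F_n|}\sum_{\tau\subset F_n}\log|E_\tau|>s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\eta>0$ and $\cP$ with $\mu$-null boundaries such that $h(\mu,\cP)>s+2\eta$. Let $p$ be $\eta$-small, choose $r$ with $\mu(\partial_r\cP)<p/2$, and put $\delta=pr/2$.

Partition $\cM(X)$ into $L$ cells of diameter at most $\zeta$. Let $k$ be so large that $\log L<\eta|D|$ for all shapes $D$ of $\cT_k$. For each shape $D$ and cell $Q$, let $E(D,Q)$ be a maximal subset of $\{y:P_D(y)\in Q\}$ satisfying (2). It is finite by compactness. For $\tau=Dc$, let $Q_\tau$ be the cell containing $P_\tau(x_0)$, and put $E_\tau=E(D,Q_\tau)$. Then (1) and (2) hold. By maximality there is $y_\tau\in E_\tau$ with $\bar d_D(cx_0,y_\tau)\le\delta$.

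To prove (3), consider four configurations over finite alphabets:
\begin{itemize}
\item $t$ is the tiling $\cT_k$;
\item $a$ equals $(D,Q_\tau,y_\tau)$ at the center of each $\tau=Dc$, and $*$ elsewhere;
\item $u_g=\cP(gx_0)$;
\item $v_{hc}=\cP(hy_\tau)$ for $\tau=Dc$ and $h\in D$.
\end{itemize}
If $\Gamma=\N$, extend them arbitrarily to $\Z$; this does not affect limits along $\cF$. Pass to a subsequence of $\Lambda$ that realizes the lower limit $\ell$ in (3), and along which the empirical measures of $(t,a,u,v)$ converge. Under the limit measure these are jointly stationary random fields on $\bar\Gamma$.

As the boundaries are null, $h(u)=h(\mu,\cP)$. The field $v$ is a sliding block code of $a$, and $h(t)=0$. The entropy of $a_e$ given $t_e$ consists of the choice of a cell and of a point of $E(D,Q)$. Therefore
\[
h(v)\le h(a)\le h(t)+H(a_e\mid t_e)\le\mathbb P(t_e\ne*)\log L+\ell\le\eta+\ell .
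\]
If $u_{hc}\ne v_{hc}$, then $hcx_0\in\partial_r\cP$ or $d(hcx_0,hy_\tau)>r$. The latter happens on at most a fraction $\delta/r$ of each tile. Since $\partial_r\cP$ is closed,
\[
\mathbb P(u_e\ne v_e)\le\mu(\partial_r\cP)+\delta/r<p .
\]
By (F), $h(\mu,\cP)\le\ell+2\eta$. Hence $\ell>s$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

\textbf{Nonemptiness.} Let $K$ be compact and connected, and take $(\alpha_k)$ as in \eqref{e:chain}. For each free $\tau=Dc\in\cR_k$, Lemma \ref{l:approx} gives $x_\tau$ with $\rho(P_D(x_\tau),\alpha_k)\le\zeta_k$. Let $x$ be given by Lemma \ref{l:trace}. By \eqref{e:mix}, for large $k$ and $n_k\le n<n_{k+1}$,
\[
\rho(P_{F_n}(x),\alpha_k)\le2/k+\zeta_k+\zeta_{k+1}+\rho(\alpha_k,\alpha_{k+1}).
\]
The right side tends to $0$, so $x\in G_K$.

\medskip
\textbf{The formulas.} Singletons are connected. So by Proposition \ref{p:red} it suffices to prove \eqref{e:low} whenever $G_K$ contains a point $x_0$. Fix $U$, $\mu\in K$ and $s<h(\mu)$. Choose $\Lambda$ along which $P_{F_n}(x_0)\to\mu$, and let $\delta$ be given by Lemma \ref{l:count}. After passing to a subsequence of the tilings, we may assume that the lemma holds for $\cT_k$ with $\zeta=1/k$.

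Construct $\cR$ from these tilings. At step $k$, choose $n_k\in\Lambda$ so large that
\begin{equation}\label{e:many}
\prod_{\tau\in J_k}|E_\tau|\ge e^{s|F_{n_k}|},\qquad\text{where }J_k=\{\tau\in\cT_k:\tau\subset F_{n_k}\setminus W_{k-1}\}.
\end{equation}
This is possible because omitting finitely many tiles does not change the lower limit in Lemma \ref{l:count}(3). The members of $J_k$ are free tiles of $\cR_k$.

Let $\Omega$ be the compact product of the sets $E_\tau$ over all free tiles. For each $\omega\in\Omega$, Lemma \ref{l:trace} gives $x(\omega)\in U\cap\Tr$ and an integer $k(\omega)$ such that $x(\omega)$ $(1/k)$-traces $\omega_\tau$ on every free $\tau\in\cR_k$ with $k\ge k(\omega)$. By \eqref{e:mix} and Lemma \ref{l:count}(1),
\[
\rho\big(P_{F_n}(x(\omega)),P_{F_n}(x_0)\big)\le4/k\qquad\text{for }k\ge k(\omega),\ n_k\le n<n_{k+1}.
\]
Hence $x(\omega)\in G_K$.

Now let $G_K\cap U\cap\Tr\subset\bigcup_iZ_i$. By Baire's theorem, there are $i$ and $l$ such that
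\[
\Omega'=\{\omega:x(\omega)\in Z_i,\ k(\omega)\le l\}
\]
is dense in some cylinder of $\Omega$. For all large $k$, every choice of the coordinates $(\omega_\tau)_{\tau\in J_k}$ therefore occurs in $\Omega'$. Two different choices give points whose $\bar d_\tau$-distance exceeds $\delta-2/k\ge\delta/2$ for some tile $\tau\subset F_{n_k}$. By \eqref{e:many},
\[
s_{F_{n_k}}(Z_i,\delta/2)\ge e^{s|F_{n_k}|}\qquad\text{for all large }k .
\]
So $\huc(Z_i,\delta/2)\ge s$. Since $\delta$ does not depend on the cover, this proves \eqref{e:low}. \qed

\section{Failure of the formulas along the remaining sequences}

Suppose that $\cF$ is not pointwise good, and let $\delta,\eta$ be as in \eqref{e:bad}. We construct the subshift announced in Theorem \ref{A}. This shows that (c) implies (a). Like the proximal example of \cite{CKKK}, it is defined by infinitely many monotone rules, the later of which are cheap to satisfy.

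\subsection{Some lemmas}

For $u\in\{0,1\}^\Gamma$ write $\bar u_n(g)=|F_n|^{-1}\sum_{h\in F_n}u_{hg}$. The \emph{density} of an invariant measure on $\{0,1\}^\Gamma$ is the probability that $u_e=1$.

\begin{lemma}\label{l:sweep}
There are increasing integers $N_m\ge m$ such that the subshift
\[
S_m=\Big\{u\in\{0,1\}^\Gamma:\max_{m\le n\le N_m}\bar u_n(g)\ge\delta\text{ for every }g\in\Gamma\Big\}
\]
carries an invariant measure $\sigma_m$ of density less than $\delta2^{-m-1}$.
\end{lemma}

\begin{proof}
Choose an integer $q$, and then $\theta>0$, so that
\[
q\theta+|F_m|(1-\eta)^q<\delta2^{-m-1}.
\]
Take $B$ as in \eqref{e:bad}. We may assume that the action is invertible, by passing to the natural extension of the process generated by $B$. For all large $N_m$, the event $\max_{m\le n\le N_m}A_n1_B>\delta$ has probability greater than $\eta$.

In the product of $q$ copies of the action, let $B'$ be the union of the $q$ copies of $B$. Its measure is at most $q\theta$. The set $Y$ on which $\max_{m\le n\le N_m}A_n1_{B'}<\delta$ has measure at most $(1-\eta)^q$. Put $B''=B'\cup\bigcup_{h\in F_m}hY$. Then $A_m1_{B''}=1$ on $Y$, so $\max_{m\le n\le N_m}A_n1_{B''}\ge\delta$ everywhere. Let $\sigma_m$ be the law of $(1_{B''}\circ g)_{g\in\Gamma}$.
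\end{proof}

We order configurations over $\{0,1\}$ or $\{0,1\}^2$ coordinatewise, and write $\mathbf 1$ for the largest symbol.

\begin{lemma}\label{l:glue}
Let $Y$ be a nonempty subshift defined by one rule on the windows $Wg$, $g\in\Gamma$, where $W\subset\Gamma$ is finite and contains $e$. Suppose that the rule is preserved when symbols are increased. Given disjoint blocks $D_ic_i$ and points $y^i\in Y$, put $y_{hc_i}=y^i_h$ whenever $WW^{-1}h\subset D_i$, and put $\mathbf 1$ at all other sites. Then $y\in Y$.
\end{lemma}

\begin{proof}
A window containing no copied site sees only $\mathbf 1$, so it obeys the rule. A window containing a copied site of $D_ic_i$ lies in that block. It has the form $Whc_i$ with $h\in D_i$, and on it $y$ dominates the pattern of $y^i$ on $Wh$.
\end{proof}

\subsection{End of the proof of Theorem \ref{A}}

Let $X$ be the set of $(u,v)\in\{0,1\}^\Gamma\times\{0,1\}^\Gamma$ such that, for all $g\in\Gamma$ and all $1\le k\le l$,
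\begin{equation}\label{e:rule}
\max_{k\le n\le N_l}\bar u_n(g)\ge\delta\qquad\text{or}\qquad\bar v_l(g)\ge1/k .
\end{equation}
This is a subshift, and every rule is preserved when symbols are increased.

\medskip
\textbf{A measure without generic points.} The coordinatewise maximum of independent samples of the $\sigma_m$ defines an invariant measure on $\bigcap_mS_m$ of density less than $\delta/2$. Take an ergodic component of density less than $\delta/2$. Let $u$ be the maximum of a sample of this component and an independent Bernoulli field of density $\delta/2$.

The law of $u$ is ergodic, since Bernoulli shifts are weakly mixing, and its density is less than $\delta$. Conditioning on the first sample shows that its entropy is at least $(1-\delta/2)H(\delta/2)>0$. Since $u\in S_k$ for all $k$, we have $(u,0)\in X$. Let $\mu$ be the law of $(u,0)$.

Suppose that a point $(u,v)\in X$ belongs to $G_\mu$. Then there is $k$ with $\bar u_n(e)<\delta$ for all $n\ge k$. By \eqref{e:rule}, $\bar v_l(e)\ge1/k$ for all $l\ge k$. But genericity requires $\bar v_l(e)\to0$. Hence $G_\mu=\emptyset$.

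\medskip
\textbf{The one-scale product property.} Fix $\beta>0$. Let $v^*$ be the indicator of the centers of a tiling whose tiles have at least $1/\beta$ and at most $b$ elements. For large $l$, the tiles contained in $F_lg$ cover half of it, so $\bar v^*_l(g)\ge1/(2b)$ for all $g$. We can therefore fix $m$ with $2^{-m}<\beta$ and
\begin{equation}\label{e:pay}
\bar v^*_l(g)\ge1/m\qquad\text{for all }l\ge m\text{ and }g\in\Gamma .
\end{equation}

For each shape $D$, averaging over $\sigma_m$ gives a point of $S_m$ with at most $\beta|D|$ ones in $D$. Apply Lemma \ref{l:glue} to these points and a tiling with sufficiently invariant shapes. We obtain $u^*\in S_m$ in which ones occupy at most a fraction $2\beta$ of each tile. Consequently, $(u^*,v^*)$ is nonzero on at most a fraction $4\beta$ of any block of sufficiently invariant shape.

Now let $D_ic_i$ be disjoint blocks and let $x_i\in X$. Apply Lemma \ref{l:glue} to the conjunction of the finitely many rules \eqref{e:rule} with $l<m$. Let $x$ be the maximum of the resulting configuration and $(u^*,v^*)$. Then $x\in X$:
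\begin{itemize}
\item the rules with $l<m$ hold by monotonicity;
\item the rules with $k\le m\le l$ hold because $u^*\in S_m$;
\item the rules with $k>m$ hold by \eqref{e:pay}.
\end{itemize}
If the $D_i$ are sufficiently invariant, in terms of $\beta$ alone, then $c_ix$ and $x_i$ differ on at most $5\beta|D_i|$ sites of $D_i$.

Given $\eps>0$, choose a finite $E\subset\Gamma$ such that points agreeing on $E$ are within distance $\eps/2$. Take $\beta=\eps/(20|E|)$. For sufficiently invariant $D_i$, the points $hc_ix$ and $hx_i$ then agree on $E$ for all but a fraction $\eps/2$ of the $h\in D_i$. Thus $\bar d_{D_i}(c_ix,x_i)\le\eps$ for every $i$. This completes the proof of Theorem \ref{A}. \qed

\section{Complexity of level sets and open sets}

\subsection{Proof of Corollary \ref{c:level}}

The set $K_a$ is compact and convex, and
\[
G_{K_a}\subset R_f(a)=\{x:M_x\subset K_a\}.
\]
The lower bounds follow from Theorem \ref{A} or Theorem \ref{B}. The upper bound for packing entropy is Proposition \ref{p:upper}. \qed

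\subsection{Proof of Proposition \ref{p:question}}

Let $X$ be the set of $x\in\{0,1,2\}^\N$ such that
\[
x_i=2\quad\Longrightarrow\quad\#\{j:i<j\le i+n,\ x_j\ne0\}\le\sqrt n\quad\text{for all }n\ge1 .
\]
This subshift contains $\{0,1\}^\N$, so its entropy is positive. If the words $u$ and $v$ occur in $X$, then $u0^mv0^\infty\in X$ for all $m\ge(|u|+|v|)^2$. So $X$ is mixing.

A word of length $n$ in $X$ contains at most $1+\sqrt n$ symbols $2$. Once these are replaced by $0$, words can be concatenated freely. This gives the almost product property.

Finally, let $U=\{x\in X:x_0=2\}$. The points of $U$ have at most $\sum_{j\le\sqrt n}2^j\binom nj=e^{o(n)}$ different prefixes of length $n+1$. Hence $\huc(U)=0$. \qed

\end{document}
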